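\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cat}{\mathcal{C}\!\mathit{at}}
\newcommand{\gray}{\mathcal{G}\!\mathit{ray}\cat}
\newcommand{\tset}{\mathcal{S}\!\mathit{et}^{t\Delta^{\mathrm{op}}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
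\newcommand{\cT}{\mathcal T}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\Nnat}{N^{\natural}}
\newcommand{\cnat}{c^{\natural}}
\newcommand{\Neq}{N^{e}}
\newcommand{\dN}{\mathbf N}
\newcommand{\dc}{\mathbf c}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Wk}[1]{\mathsf{Cat}_{(\infty,#1)}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Nerves of $n$-categories]{Nerves of $n$-categories and the embedding of strict $3$-categories into $(\infty,3)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two conjectures of Ozornova and Rovelli on the natural nerve from strict $n$-categories to $n$-precomplicial sets. The nerve creates the canonical model structure for every $n$, and it is homotopically fully faithful exactly when $n\le3$. For $n=3$ we determine its image: a weak $3$-category is equivalent to a strict one if and only if the endomorphisms of each identity $1$-cell form a symmetric monoidal category with trivial self-braidings. For $n>3$ the nerve induces maps with $(n-5)$-truncated fibers on mapping spaces, and this bound is optimal.
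\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Every strict $n$-category can be regarded as a weak one. Starting at $n=3$, not every weak $n$-category arises in this way, even up to equivalence \cite{GPS,Simpson}. A separate question is whether strict $n$-categories acquire new functors, or new equivalences between functors, when they are regarded as weak. If they do not, then being strict is a property of a weak $n$-category, rather than additional structure, and one can ask which property it is.

Ozornova--Rovelli \cite{ORnerves} approach this question through an adjunction
\[\cnat_n\colon\tset\rightleftarrows n\cat\colon\Nnat_n.\]
Here $\tset$ carries the Riehl--Verity model structure for $(\infty,n)$-categories \cite{ORmodel}, and $n\cat$ carries the canonical model structure \cite{LMW}. The \emph{natural nerve} $\Nnat_n(\cC)$ is the Street nerve of $\cC$, in which a simplex is marked once for each way of exhibiting its top cell as a coherent equivalence. For $n\le2$ they prove that the canonical model structure is transferred along $\Nnat_n$, and that the counit is an acyclic fibration, so that the nerve is homotopically fully faithful. In \cite[\S4.3]{ORnerves} they conjecture both statements for all $n$. We decide both conjectures for every $n$.

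The first conjecture is true, as we show in Theorem~\ref{transfer}.

\begin{thmA}
For every $n\ge0$, the canonical model structure on $n\cat$ is right-transferred along $\Nnat_n$ from the model structure for $(\infty,n)$-categories.
\end{thmA}

This is a fairly short deduction from earlier work. Loubaton \cite{LoubatonKan} proved that the Street nerve, marked once at each equivalence, is a saturated complicial set, and Henry--Loubaton \cite{HL} proved that this construction preserves fibrations. It is not a right adjoint, and they obtain a Quillen pair by passing to marked $\omega$-categories.

For the second conjecture we know of no previous result on full faithfulness beyond $n=2$, a case also treated by Campbell \cite{Campbell} in another model. The embedding turns out to persist for exactly one more dimension. The following combines Theorem~\ref{embedding} with Propositions~\ref{notfibration} and~\ref{notfull}.

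\begin{thmB}
The counit $\epsilon_\cC\colon\cnat_n\Nnat_n(\cC)\to\cC$ is a weak equivalence for all $n$-categories $\cC$ if and only if $n\le3$. In particular, the homotopy theory of strict $3$-categories embeds fully faithfully into that of $(\infty,3)$-categories. For every $n\ge3$ there is an $n$-category whose counit is not an acyclic fibration.
\end{thmB}

Thus strictness is a property of weak $3$-categories, and Theorem~\ref{embedding} identifies it. Recall that for an object $x$ of a weak $3$-category, the $2$-cells $1_x\Rightarrow1_x$ form a braided monoidal category, whose braiding we denote by $\sigma$.

\begin{thmC}
A weak $3$-category is equivalent to a strict $3$-category if and only if, for every object $x$ and all $2$-cells $\alpha,\beta\colon1_x\Rightarrow1_x$,
\[\sigma_{\beta,\alpha}\circ\sigma_{\alpha,\beta}=\id\quad\text{and}\quad\sigma_{\alpha,\alpha}=\id.\]
\end{thmC}

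The necessity of these equations is the classical obstruction to strictification. Their sufficiency is familiar when there is a single object and a single $1$-cell, and goes back to Deligne \cite[\S1.4]{Deligne} for Picard groupoids. The general case rests on a coherence theorem for interchangers in Gray-categories, Theorem~\ref{coherence}. Rewriting of string diagrams by interchangers was studied by Delpeuch--Vicary \cite{DV}, who prove termination for connected diagrams, and was applied to coherence in Gray-categories by Forest--Mimram \cite{FM}. Here we must allow arbitrary floating components, and we argue instead by contracting edges.

Finally, Theorem~\ref{truncated} measures the failure of full faithfulness in higher dimensions.

\begin{thmD}
For $n\ge3$ and any $n$-categories $\cC$ and $\cB$, the map of derived mapping spaces
\[\Map(\cC,\cB)\to\Map(\Nnat_n(\cC),\Nnat_n(\cB))\]
has $(n-5)$-truncated fibers. For $n\ge4$ this bound cannot be lowered. In particular, for $n=4$ the map is always an inclusion of path components, but not always an equivalence.
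\end{thmD}

The example behind the lower bound is the free $2$-category on an endomorphism of an identity. Ara and Maltsiniotis observed that its polygraphic and singular homology differ; see \cite{Guetta}.

\section{Model structures for strict and weak higher categories}

We collect the results from the literature that are needed to construct the adjunction and to identify its derived functors.

\begin{notn}
We denote by $\bD_k$ the free $k$-cell, by $\partial\bD_k$ its boundary, and by $\tau_n\colon\omega\cat\to n\cat$ the left adjoint of the inclusion. When working in $n\cat$ we omit $\tau_n$ from the notation. Thus $\bD_k=\bD_n$ for $k>n$, and $\partial\bD_{n+1}\to\bD_{n+1}$ identifies two parallel $n$-cells. A \emph{relative cell complex} is a transfinite composite of pushouts of the maps $\partial\bD_k\to\bD_k$. A functor \emph{lifts in dimensions $\le k$} if it has the right lifting property against $\partial\bD_j\to\bD_j$ for all $j\le k$.

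A cell is an \emph{equivalence} if it is invertible up to higher equivalences, in the coinductive sense of \cite{LMW}. An $n$-category is \emph{gaunt} if all its equivalences are identities. The objects of Joyal's category $\Theta_n$ are gaunt.
\end{notn}

\begin{thm}[\cite{LMW}]
For $n\le\omega$, the category $n\cat$ has a combinatorial model structure, called \emph{canonical}, in which all objects are fibrant and the cofibrations are generated by the maps $\partial\bD_k\to\bD_k$. Its fibrations and weak equivalences are created by the inclusion into $\omega\cat$. For $n=3$ the weak equivalences are the triequivalences.
\end{thm}

From now on $n$ is finite, and $\Str_n$ denotes the $\infty$-category obtained from $n\cat$ by inverting the weak equivalences.

\begin{rmk}\label{truncfib}
Equivalences are closed under all compositions and are reflected by acyclic fibrations. Moreover, if $\cA\to\cB$ is an acyclic fibration and $\cB$ is an $n$-category, then $\tau_n\cA\to\cB$ is an acyclic fibration. Indeed, two parallel $n$-cells of $\cA$ with the same image are joined by an $(n+1)$-cell.
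\end{rmk}

A $t\Delta$-set is a simplicial set in which each simplex of positive dimension has a set of \emph{markings}, with a distinguished marking on each degenerate simplex. It is \emph{stratified} if no simplex has two markings. Simplicial sets are given the minimal marking, and $\Delta[m]_t$ is $\Delta[m]$ with its top simplex marked. The \emph{elementary anodyne extensions} are the complicial horn, thinness and saturation extensions, together with the triviality extensions $\Delta[l]\to\Delta[l]_t$ for $l>n$; see \cite[\S2]{ORnerves}. Their exact shape will not matter here.

\begin{thm}[\cite{ORmodel}]
The category $\tset$ has a cofibrantly generated model structure whose cofibrations are the monomorphisms, generated by the maps $\partial\Delta[m]\to\Delta[m]$ and $\Delta[m]\to\Delta[m]_t$. The fibrant objects, and the fibrations between them, are characterized by the right lifting property against the elementary anodyne extensions. The inclusion of stratified simplicial sets, with the model structure for saturated $n$-complicial sets, is a right Quillen equivalence.
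\end{thm}

The $m$-simplices of the Street nerve of $\cC$ are the functors $\cO[m]\to\cC$ out of the $m$-th oriental \cite{Street}. The oriental is obtained from the Street categorification of $\partial\Delta[m]$ by attaching one $m$-cell, the \emph{top cell}. Its source and target involve, once each, the odd and the even faces respectively.

\begin{notn}
We denote by $\Neq(\cC)$ the stratified simplicial set given by the Street nerve of $\cC$, with a simplex marked when its top cell is an equivalence. For gaunt $\cC$ this is the Roberts--Street nerve.
\end{notn}

A \emph{marked $\omega$-category} is an $\omega$-category with a set of cells of positive dimension that contains the identities and is closed under composition. We write $\cC^\flat$ for the marking by identities and $\cC^e$ for the marking by equivalences.

\begin{thm}[{\cite[Theorem 1.2 and \S4]{HL}}]\label{HL}
Marked $\omega$-categories carry a left semi-model structure, called \emph{coinductive}, with the following properties.
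\begin{enumerate}[leftmargin=*]
\item A map is a cofibration if and only if its underlying $\omega$-functor is one, and $(-)^\flat$ is left Quillen.
\item The fibrant objects are those of the form $\cC^e$, and $\cC^e\to\cB^e$ is a fibration if and only if $\cC\to\cB$ is one. Along such a fibration, marked cells can be lifted with prescribed target.
\end{enumerate}
Moreover, if $p$ is a fibration of $\omega$-categories, then $\Neq(p)$ has the right lifting property against the complicial horn, thinness and saturation extensions.
\end{thm}

\begin{notn}
For a simplicial set $K$, let $\Sigma K$ be the join $K\star\Delta[0]$ with $K$ collapsed to a point. Set $\Gamma[k]=\Sigma^k\Delta[0]$ and $\partial\Gamma[k]=\Sigma^k\varnothing$.
\end{notn}

\begin{lem}\label{globes}
The Street categorification of $\partial\Gamma[k]\hookrightarrow\Gamma[k]$ is $\partial\bD_k\hookrightarrow\bD_k$.
\end{lem}

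\begin{proof}
Since $\partial\Gamma[k+1]=\Gamma[k]\amalg_{\partial\Gamma[k]}\Gamma[k]$, we may assume inductively that $\partial\Gamma[k]$ is sent to $\partial\bD_k$. The only other non-degenerate simplex of $\Gamma[k]$ has dimension $k$. Its faces $d_0$ and $d_1$ are the two non-degenerate $(k-1)$-simplices, and its other faces are degenerate. Hence the source and the target of the corresponding $k$-cell are the two generating $(k-1)$-cells of $\partial\bD_k$.
\end{proof}

The first part of the next theorem is an iteration of \cite[Theorem B]{ORglobular}. The adjunction in the second part is constructed in \cite{ORglobular}, and is proved to be an equivalence by Loubaton in \cite[Chapter 3]{LoubatonModel}; see also \cite[\S3.4]{LoubatonThesis}.

\begin{thm}\label{comparison}
In the model structure for $(\infty,n)$-categories the following hold.
\begin{enumerate}[leftmargin=*]
\item For $k\le n$, the map $\Gamma[k]\to\Neq(\bD_k)$ provided by Lemma~\ref{globes} is a weak equivalence.
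\item The functor $\theta\mapsto\Neq(\theta)$ on $\Theta_n$ extends to a colimit-preserving equivalence from the $\infty$-category of complete Segal $\Theta_n$-spaces to the $\infty$-category presented by $\tset$.
\end{enumerate}
\end{thm}

We identify these two $\infty$-categories and denote them by $\Wk n$. By \cite{HaugsengRect,HaugsengTheta}, this is also the $\infty$-category of $\infty$-categories enriched in $\Wk{n-1}$, where an enriched $\infty$-category $X$ corresponds to the presheaf $\theta\mapsto\Map(\theta,X)$.

\section{The natural nerve-categorification adjunction}

The natural nerve depends on a choice of free coherent equivalences. We allow any cofibrant choice.

\begin{const}\label{natural}
For $1\le m\le n$, factor the map $\bD_m\to\bD_{m-1}$ in $n\cat$ as
\[\bD_m\hookrightarrow\bE_m\xrightarrow{\ \simeq\ }\bD_{m-1},\]
a relative cell complex followed by an acyclic fibration. For $m>n$ set $\bE_m=\bD_n$. Consider the co-$t\Delta$-object in $n\cat$ given by
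\[[m]\mapsto\tau_n\cO[m]\quad\text{and}\quad[m]_t\mapsto\tau_n\cO[m]\amalg_{\bD_m}\bE_m,\]
where $\bD_m$ is attached along the top cell. A codegeneracy of $\cO[m]$ sends the top cell to an identity, and so it extends to the pushout by means of $\bE_m\to\bD_{m-1}$. These extensions are the remaining structure maps. We obtain an adjunction
\[\cnat_n\colon\tset\rightleftarrows n\cat\colon\Nnat_n.\]
\end{const}

The construction of \cite[\S4]{ORnerves} is the case in which $\bE_m$ is the $(m-1)$-fold suspension of a free coherent equivalence in $(n-m+1)\cat$. A marking of an $m$-simplex of $\Nnat_n(\cC)$ is an extension of its top cell to $\bE_m$. Such a cell is an equivalence by Remark~\ref{truncfib}, so there is a natural map $\Nnat_n(\cC)\to\Neq(\cC)$.

\begin{lem}\label{liftE}
Let $p\colon\cC\to\cB$ be a fibration of $n$-categories, and let $a\colon\bD_m\to\cC$ be an equivalence in $\cC$. Every extension of $pa$ to $\bE_m$ lifts to an extension of $a$.
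\end{lem}

\begin{proof}
We may assume that $m\le n$. Factor $\bD_m\to\bE_m$ in $\omega\cat$ as a cofibration $\bD_m\to\bE'$ followed by an acyclic fibration. Let $\bD_m^t$ and $(\bE')^t$ carry the markings generated by the top cell of $\bD_m$. Consider the square
\[
\begin{tikzcd}
\bD_{m-1}^\flat\ar[r]\ar[d]&(\bE')^\flat\ar[d]\\
\bD_m^t\ar[r]&(\bE')^t
\end{tikzcd}
\]
of cofibrations between cofibrant objects, in which $\bD_{m-1}$ is included as the target. The top map is acyclic by Theorem~\ref{HL}(1). By Theorem~\ref{HL}(2), both vertical maps lift against all fibrations between fibrant objects, and so they are acyclic. For the right one we use that the top cell is an equivalence in $\bE'$.

The bottom map is therefore acyclic, and it lifts against $\cC^e\to\cB^e$. This gives an extension $\bE'\to\cC$ of $a$ over $\cB$, which factors through $\tau_n\bE'$. By Remark~\ref{truncfib}, the map $\tau_n\bE'\to\bE_m$ has a section under $\bD_m$. Composing with this section gives the required lift.
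\end{proof}

\begin{prop}\label{quillen}
The adjunction $\cnat_n\dashv\Nnat_n$ is a Quillen pair, and the map $\Nnat_n(\cC)\to\Neq(\cC)$ is an acyclic fibration for every $\cC$.
\end{prop}

\begin{proof}
The functor $\cnat_n$ sends the generating cofibrations to pushouts of $\partial\bD_m\to\bD_m$ and of $\bD_m\to\bE_m$, so it preserves cofibrations.

Let $p\colon\cC\to\cB$ be a fibration. The map
\[\Nnat_n(\cC)\to\Neq(\cC)\times_{\Neq(\cB)}\Nnat_n(\cB)\]
is an isomorphism on underlying simplicial sets, and it is surjective on markings by Lemma~\ref{liftE}. It is therefore an acyclic fibration. Taking $\cB$ to be terminal gives the second claim.

All simplices of dimension greater than $n$ are marked in $\Neq(\cC)$ and in $\Neq(\cB)$. Together with Theorem~\ref{HL}, this shows that $\Neq(p)$ is a fibration between fibrant objects. Hence $\Nnat_n(p)$ is a composite of two fibrations.
\end{proof}

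\begin{thm}\label{transfer}
An $n$-functor $f$ is a fibration or a weak equivalence if and only if $\Nnat_n(f)$ is one. That is, the canonical model structure is right-transferred along $\Nnat_n$.
\end{thm}

\begin{proof}
Since all $n$-categories are fibrant, $\Nnat_n$ preserves weak equivalences as well as fibrations. By Lemma~\ref{globes}, it reflects acyclic fibrations.

Suppose that $\Nnat_n(f)$ is a weak equivalence, and write $f=pi$ with $i$ an acyclic cofibration and $p$ a fibration. Then $\Nnat_n(p)$ is an acyclic fibration. Hence so is $p$, and $f$ is a weak equivalence.

Suppose that $\Nnat_n(f)$ is a fibration, and let $i$ be an acyclic cofibration in $n\cat$. Let $J$ be a set of generating acyclic cofibrations of $\tset$. By the small object argument, $i=qj$, where $j$ is a transfinite composite of pushouts of maps in $\cnat_n(J)$ and $\Nnat_n(q)$ is a fibration. Both $i$ and $j$ are weak equivalences, so $\Nnat_n(q)$ is an acyclic fibration, and hence so is $q$. Thus $i$ is a retract of $j$. As $f$ lifts against $j$, it lifts against $i$.
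\end{proof}

We denote the derived adjunction by
\[\dc\colon\Wk n\rightleftarrows\Str_n\colon\dN.\]
By Proposition~\ref{quillen}, the functor $\dN$ is also induced by $\Neq$, so it does not depend on the choice of the $\bE_m$. Every $t\Delta$-set is cofibrant and every $n$-category is fibrant, so the derived counit is represented by the ordinary counit $\epsilon$.

\begin{prop}\label{cellular}
The counit $\dc\dN(\theta)\to\theta$ is an equivalence for every $\theta\in\Theta_n$. Consequently $\dN(\cC)$ is naturally equivalent to the $\Theta_n$-space $\theta\mapsto\Map_{\Str_n}(\theta,\cC)$.
\end{prop}

\begin{proof}
For $\theta=\bD_k$ this follows from Lemma~\ref{globes} and Theorem~\ref{comparison}(1). A general $\theta$ is the colimit of the diagram of globes that forms its spine. This colimit is an iterated pushout of cofibrant objects along cofibrations, so it is also a colimit in $\Str_n$. It is preserved by $\dN$, by Theorem~\ref{comparison}(2) and the Segal condition, and $\dc$ preserves all colimits. The second claim follows by adjunction.
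\end{proof}

Before studying when the counit is a weak equivalence, we show that it stops being an acyclic fibration at $n=3$, whichever $\bE_m$ are chosen.

\begin{prop}\label{notfibration}
For $n\ge3$, the counit of the $n$-category $\bE_1$ is not an acyclic fibration.
\end{prop}

\begin{proof}
Both $\bE_1$ and $\cQ=\cnat_n\Nnat_n(\bE_1)$ are cell complexes. As $n\ge3$, their underlying $2$-categories are freely generated by the attached cells of dimension at most $2$. Let $f\colon0\to1$ be the generator of $\bD_1\subset\bE_1$. Since $\bE_1\to\bD_0$ is an acyclic fibration, there is a $1$-cell $g\colon1\to0$ in $\bE_1$.

The identity of $\bE_1$ is a marking of the $1$-simplex $f$. It contributes a subcomplex $j\colon\bE_1\to\cQ$ with $\epsilon j=\id$. The $1$-simplex $g$ contributes a generator $[g]$ of $\cQ$, which is parallel to $j(g)$ and has the same image under $\epsilon$.

Call a generating $1$-cell of $\cQ$ \emph{special} if it lies in $j(\bE_1)$ and differs from $j(f)$. The word $j(g)$ contains a special letter, and $[g]$ is not special. No generating $2$-cell outside $j(\bE_1)$ has a special letter in its source or target. Therefore every $2$-cell $j(g)\Rightarrow[g]$ involves a generating $2$-cell of $j(\bE_1)$. Its image involves a generating $2$-cell of $\bE_1$, and so is not an identity. Thus $\id_g$ has no lift with the prescribed boundary.
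\end{proof}

\section{The natural nerve for $n=3$}

We first compare strict $3$-categories with Gray-categories, and then transport the result to $\Wk3$.

A \emph{Gray-category} is a category enriched in $2\cat$ with the pseudo Gray tensor product $\otimes$; see \cite{GPS,Gurski}. We write the composition of $1$-cells by juxtaposition and the vertical composition of $2$-cells by a semicolon, both in diagrammatic order. For $2$-cells $\alpha\colon f\Rightarrow f'\colon x\to y$ and $\beta\colon g\Rightarrow g'\colon y\to z$ there is an invertible \emph{interchanger}
\[\sigma_{\alpha,\beta}\colon(\alpha g);(f'\beta)\Rrightarrow(f\beta);(\alpha g').\]
A strict $3$-category is a Gray-category whose interchangers are identities.

Lack \cite{LackGray} constructs a model structure on the category $\gray$ of Gray-categories in which all objects are fibrant and the weak equivalences are the triequivalences. Its acyclic fibrations are the Gray-functors that are surjective on objects, full on cells of dimensions $1$, $2$ and $3$, and faithful on $3$-cells.

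\begin{defn}
A Gray-category is \emph{unbraided} if for every object $x$ and all $2$-cells $\alpha,\beta\colon1_x\Rightarrow1_x$ we have $\sigma_{\beta,\alpha}=\sigma_{\alpha,\beta}^{-1}$ and $\sigma_{\alpha,\alpha}=\id$.
\end{defn}

The source of an acyclic fibration is unbraided if and only if its target is. Since all objects are fibrant, the source and target of any weak equivalence are connected by a span of acyclic fibrations. Being unbraided is therefore invariant under weak equivalence.

\begin{defn}\label{diagrams}
Let $\cG$ be a Gray-category.
\begin{itemize}[leftmargin=*]
\item A \emph{word} is a finite composable sequence of $1$-cells. It may be empty, and its letters may be identities.
\item A \emph{box} $a$ consists of parallel words $s_a$ and $t_a$, and a $2$-cell from the composite of $s_a$ to the composite of $t_a$.
\item A \emph{slice} $(u,a,v)$ is a box with a word on either side. Its source is the word $us_av$ and its target is the word $ut_av$.
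\item A \emph{diagram} is a finite composable sequence of slices, possibly empty. Its \emph{value} is the vertical composite of the corresponding whiskered $2$-cells.
\item A \emph{move} replaces two consecutive slices of a diagram according to
\[(u,a,ws_bv);(ut_aw,b,v)\ \longleftrightarrow\ (us_aw,b,v);(u,a,wt_bv),\]
in either direction. We say that $a$ passes on the left of $b$. Which box passes on the left is part of the data of the move. The \emph{value} of the move is the corresponding whiskered interchanger, or its inverse.
\item A \emph{path} is a finite sequence of consecutive moves, and its \emph{value} is the composite $3$-cell. A \emph{loop} is a path from a diagram to itself.
\end{itemize}
\end{defn}

The following coherence theorem is proved in Section~\ref{proofcoherence}.

\begin{thm}\label{coherence}
In an unbraided Gray-category, the value of every loop is an identity.
\end{thm}

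\begin{prop}\label{strictify}
The functor $i\colon\Str_3\to\gray[W^{-1}]$ induced by the inclusion is fully faithful. Its essential image consists of the unbraided Gray-categories.
\end{prop}

\begin{proof}
Let $\cG$ be unbraided. Let $\widehat\cG$ be the Gray-category with the same objects, whose $1$-cells are words, whose $2$-cells are diagrams, and whose $3$-cells are the $3$-cells of $\cG$ between the values of diagrams. Its interchangers are those of the values. Evaluation $\widehat\cG\to\cG$ is an acyclic fibration.

Define $\overline\cG$ from $\widehat\cG$ by identifying two diagrams when they are joined by a path, and two $3$-cells when they differ by composition, on either side, with values of paths. By Theorem~\ref{coherence}, two paths with the same ends have the same value. Hence vertical composition of $3$-cells is well defined in $\overline\cG$, and $\widehat\cG\to\overline\cG$ is bijective on the $3$-cells between any two given diagrams. Paths can be whiskered by words and concatenated with diagrams, so the other operations descend as well. Thus $\overline\cG$ is a Gray-category and $\widehat\cG\to\overline\cG$ is an acyclic fibration.

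The interchanger of two diagrams is the value of the path that passes all boxes of one across all boxes of the other. It therefore becomes an identity, and $\overline\cG$ is a strict $3$-category. We have constructed weak equivalences
\[\cG\longleftarrow\widehat\cG\longrightarrow\overline\cG,\]
natural in $\cG$. If $\cG$ is strict, evaluation factors through a natural weak equivalence $\overline\cG\to\cG$. So $\Str_3$ is equivalent to the localization of the category of unbraided Gray-categories.

The latter category is a full subcategory of $\gray$ that is closed under weak equivalences. In a model category, and in any such subcategory, the mapping spaces of the localization are computed by zigzags $X\xleftarrow{\simeq}\cdot\to\cdot\xleftarrow{\simeq}Y$; see \cite{DK,BK}. These zigzags stay in the subcategory when $X$ and $Y$ belong to it, so its localization is a full subcategory of $\gray[W^{-1}]$.
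\end{proof}

By a \emph{weak $3$-category} we mean an $(\infty,3)$-category in which the space of $3$-cells between any two parallel $2$-cells is discrete.

\begin{prop}\label{rectify}
There is a fully faithful functor $\Psi\colon\gray[W^{-1}]\to\Wk3$ whose essential image consists of the weak $3$-categories, and such that $\Psi i(\theta)\simeq\theta$ naturally in $\theta\in\Theta_3$.
\end{prop}

\begin{proof}
We use Haugseng's rectification theorem \cite[Theorem 1.1 and \S5]{HaugsengRect}. It applies to a left proper, tractable, biclosed monoidal model category $\mathbf V$ with cofibrant unit that satisfies the monoid axiom. It states that the localization of $\mathbf V$-categories at the Dwyer--Kan equivalences is the $\infty$-category of $\mathbf V[W^{-1}]$-enriched $\infty$-categories.

The hypotheses hold for $(\cat,\times)$, and by \cite{Lack2cat,LackBicat} they hold for $(2\cat,\otimes)$. The Dwyer--Kan equivalences are the biequivalences and the triequivalences respectively. The natural map $\cA\otimes\cB\to\cA\times\cB$ is a biequivalence, so $\otimes$ induces the cartesian structure on $\Str_2$. Hence $\Str_2$ consists of the $\infty$-categories enriched in $\Str_1$, and $\gray[W^{-1}]$ consists of the $\infty$-categories enriched in $\Str_2$. Now $\Str_1\subset\Wk1$ is the full subcategory of ordinary categories, which is closed under products. Enriching twice along this inclusion gives $\Psi$, with the stated image.

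Gaunt categories and gaunt $2$-categories span full subcategories of $\Str_1$ and $\Str_2$ that have discrete mapping spaces and are closed under products. Enrichment in these subcategories is enrichment in the classical sense. Thus $\Psi i$ sends a gaunt $3$-category to itself, regarded as an iterated enriched $\infty$-category.
\end{proof}

We call a weak $3$-category \emph{unbraided} if one, and hence any, Gray-category representing it is unbraided. This is the condition in Theorem C.

\begin{thm}\label{embedding}
The functor $\dN\colon\Str_3\to\Wk3$ is fully faithful, and its essential image consists of the unbraided weak $3$-categories. In particular, for every $3$-category $\cC$ the counit $\cnat_3\Nnat_3(\cC)\to\cC$ is a triequivalence with cofibrant source.
\end{thm}

\begin{proof}
By Propositions~\ref{strictify} and~\ref{rectify}, the functor $\Psi i$ is fully faithful and has the stated image. Using Proposition~\ref{cellular}, we obtain equivalences
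\[\Map(\theta,\Psi i(\cC))\simeq\Map(\Psi i(\theta),\Psi i(\cC))\simeq\Map_{\Str_3}(\theta,\cC)\simeq\Map(\theta,\dN(\cC)),\]
natural in $\theta\in\Theta_3$ and in $\cC$. Hence $\dN\simeq\Psi i$. A right adjoint is fully faithful if and only if its counit is an equivalence.
\end{proof}

For $n\le2$ the functor $\dN$ is fully faithful by \cite{ORnerves}, so this proves the positive half of Theorem B.

\begin{rmk}
Neither equation in Theorem C can be omitted. Finite sets and bijections, under disjoint union, satisfy the first and not the second. Conversely, take the free braided strict monoidal groupoid on two objects $a$ and $b$, and identify all parallel morphisms except those between the words $ab$ and $ba$ and their endomorphisms. The quotient satisfies the second equation and not the first.
\end{rmk}

\section{The natural nerve for $n>3$}

In this section $n\ge4$. For a commutative monoid $A$, let $B^kA$ be the $k$-category that has one cell in each dimension below $k$ and has $A$ as its set of $k$-cells.

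\begin{prop}\label{notfull}
There is a morphism $\dN(B^2\mathbb N)\to\dN(B^4\mathbb Z)$ that is not homotopic to the nerve of any morphism of $\Str_n$. Hence the counit of $B^2\mathbb N$ is not a weak equivalence.
\end{prop}

\begin{proof}
The $n$-category $B^2\mathbb N$ is free on one object and one $2$-cell, so it is cofibrant. Every morphism $B^2\mathbb N\to B^4\mathbb Z$ in $\Str_n$ is therefore represented by a strict functor, and the only such functor is the constant one.

The $m$-simplices of the Street nerve of $B^kA$ are the normalized $A$-valued $k$-cocycles on $\Delta[m]$. Thus the Street nerve of $B^4\mathbb Z$ is the standard model of $K(\mathbb Z,4)$, and the Street nerve $Y$ of $B^2\mathbb N$ is a simplicial commutative monoid with a tautological $2$-cocycle $\iota$. All simplices of positive dimension in $\Neq(B^4\mathbb Z)$ are marked. So the cocycle $\iota\cup\iota$ defines a map $\Neq(B^2\mathbb N)\to\Neq(B^4\mathbb Z)$. A homotopy to the constant map would give a homotopy of underlying simplicial maps, and $\iota^2$ would vanish in $H^4(Y;\mathbb Z)$.

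Let $S^2=\Delta[2]/\partial\Delta[2]\to Y$ classify $1\in\mathbb N$. Adding two copies of this map gives $S^2\times S^2\to Y$, which pulls $\iota$ back to the sum $a+b$ of the standard generators of $H^2(S^2\times S^2;\mathbb Z)$. Since $(a+b)^2=2ab\ne0$, we have $\iota^2\ne0$.
\end{proof}

To bound the failure of full faithfulness we need two facts about cell attachments, one strict and one weak.

\begin{lem}\label{strictcells}
Let $\cB$ be an $n$-category, and let $0\le k\le n$.
\begin{enumerate}[leftmargin=*]
\item The map $\Map(\bD_{k+1},\cB)\to\Map(\partial\bD_{k+1},\cB)$ has $(n-k-1)$-truncated fibers.
\item If $\cA$ is cofibrant and $\cA\to\cA'$ lifts in dimensions $\le k$, then $\Map(\cA',\cB)\to\Map(\cA,\cB)$ has $(n-k-1)$-truncated fibers.
\end{enumerate}
\end{lem}

\begin{proof}
We use descending induction on $k$. The codiagonal of the cofibration $\partial\bD_{k+1}\to\bD_{k+1}$ is an isomorphism for $k=n$. For $k<n$ it is the map $\partial\bD_{k+2}\to\bD_{k+1}$, which lifts in dimensions $\le k+1$. In both cases the diagonal of the map in (1) has $(n-k-2)$-truncated fibers, which proves (1).

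Attaching cells of dimension greater than $k$ does not change the cells of dimension less than $k$, so it preserves the hypothesis of (2). The small object argument therefore factors $\cA\to\cA'$ as a relative cell complex with cells of dimension greater than $k$, followed by an acyclic fibration. Now (2) follows from (1).
\end{proof}

We say that a morphism of $\Wk n$ is \emph{surjective in dimensions $\le k$} if every square from $\partial\bD_j\to\bD_j$ to it, with $j\le k$, has a filler. These morphisms are called $(k-1)$-surjective in \cite{LMGRSW}.

\begin{thm}[{\cite[Theorem 5.3.7]{LMGRSW}}]\label{weakcells}
For $0\le k\le n$, the morphisms of $\Wk n$ that are surjective in dimensions $\le k$ form the left class of a factorization system. It is generated by the maps $\partial\bD_j\to\bD_j$ for $k<j\le n+1$, the last of which identifies two parallel $n$-cells.
\end{thm}

\begin{thm}\label{truncated}
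For all $n$-categories $\cC$ and $\cB$, the map
\[\Map(\cC,\cB)\to\Map(\dN(\cC),\dN(\cB))\]
has $(n-5)$-truncated fibers. For $\cC=B^2\mathbb N$ and $\cB=B^n\mathbb Z$ its fibers are not all $(n-6)$-truncated.
\end{thm}

\begin{proof}
Let $\cT$ be the class of morphisms $f$ of $\Str_n$ such that $\Map(f,\cB)$ has $(n-5)$-truncated fibers for all $\cB$. It is closed under composition, cobase change and colimits of arrows. Moreover, if $f$ and $gf$ lie in $\cT$, then so does $g$. By adjunction, the first claim says that $\epsilon_\cC\in\cT$ for all $\cC$.

\emph{Step 1: $\cC$ is a $3$-category.} We may choose each $\bE_m$ to be obtained from $\bD_m$ by attaching cells of dimension at least $m$. Consider the cell complex $\cQ=\cnat_n\Nnat_n(\cC)$. Each of its generators of dimension at least $4$ is either the top cell of a marked simplex, or a cell of dimension at least $m$ in a copy of $\bE_m$. In both cases it is an equivalence. Hence all $4$-cells of $\cQ$ are equivalences.

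It follows that two parallel $3$-cells of $\cQ$ that are identified in $\tau_3\cQ$ are joined by a single $4$-cell. So $\cQ\to\tau_3\cQ$ lifts in dimensions $\le4$, and it lies in $\cT$ by Lemma~\ref{strictcells}. By Remark~\ref{truncfib}, the $\tau_3\bE_m$ are an admissible choice in Construction~\ref{natural} for $3$-categories. With this choice $\tau_3\cQ=\cnat_3\Nnat_3(\cC)$. Thus $\tau_3\cQ\to\cC$ is a weak equivalence by Theorem~\ref{embedding}, and $\epsilon_\cC\in\cT$.

\emph{Step 2: $\cC$ is arbitrary.} We may assume that $\cC$ is a cell complex. Its underlying $3$-category $\cC'$ is then a subcomplex, and so is cofibrant. Let $\cC''$ be obtained from $\cC'$ by attaching one new $4$-cell for each $4$-cell of $\cC$, along its boundary. Let $X$ be obtained from $\dN(\cC')$ by the same attachments in $\Wk n$. By Proposition~\ref{cellular}, $\dc$ preserves the maps $\partial\bD_j\to\bD_j$. We get a commutative diagram
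\[
\begin{tikzcd}
\dc\dN(\cC')\ar[r]\ar[d,"\epsilon_{\cC'}"']&\dc(X)\ar[r,"u"]\ar[d,"v"]&\dc\dN(\cC)\ar[d,"\epsilon_\cC"]\\
\cC'\ar[r]&\cC''\ar[r,"w"']&\cC
\end{tikzcd}
\]
in $\Str_n$ whose left square is a pushout. By Step 1, $v\in\cT$. The functor $w$ lifts in dimensions $\le4$, so $w\in\cT$.

We claim that $X\to\dN(\cC)$ is surjective in dimensions $\le4$. By Theorem~\ref{weakcells}, the map $\dN(\cC')\to X$ is surjective in dimensions $\le3$. So for $j\le4$ any map $\partial\bD_j\to X$ lifts, up to homotopy, to $\dN(\cC')$. By adjunction this lift is represented by a strict functor $\partial\bD_j\to\cC'$. Since $\partial\bD_j\to\bD_j$ is a cofibration, any extension to a map $\bD_j\to\dN(\cC)$ is represented by a $j$-cell of $\cC$ with that boundary. This cell lies in $\cC'$ if $j\le3$, and it is one of the attached cells if $j=4$. This proves the claim.

Theorem~\ref{weakcells} and Lemma~\ref{strictcells}(1) now give $u\in\cT$. Since $\epsilon_\cC u=wv\in\cT$, we conclude that $\epsilon_\cC\in\cT$.

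\emph{Step 3: optimality.} The path fibration of chain complexes shows that $B^{k-1}\mathbb Z$ is the loop object of $B^k\mathbb Z$ in $\Str_n$, and $\dN$ preserves loop objects. For $\cC=B^2\mathbb N$ and $\cB=B^n\mathbb Z$, the induced map on $\pi_{n-4}$ at the constant functor is therefore
\[\pi_0\Map(B^2\mathbb N,B^4\mathbb Z)\to\pi_0\Map(\dN(B^2\mathbb N),\dN(B^4\mathbb Z)).\]
By Proposition~\ref{notfull} this is not surjective, whereas a map with $(n-6)$-truncated fibers is surjective on $\pi_{n-4}$.
\end{proof}

\section{Proof of Theorem~\ref{coherence}}\label{proofcoherence}

The strategy is to simplify a loop, without changing its value except by conjugation, until it has no moves. The main simplification is the contraction of an edge.

We regard a diagram as a planar string diagram. Its \emph{vertices} are its slices, in their given order. A \emph{wire} is an occurrence of a letter, followed through all the slices that leave it untouched. The \emph{inputs} and \emph{outputs} of a vertex with box $a$ are the wires in $s_a$ and $t_a$. An \emph{edge} $e\colon p\to q$ is a wire that is an output of $p$ and an input of $q$, and its \emph{length} is the number of vertices that come after $p$ and before $q$. Each of these vertices lies either to the left or to the right of $e$. A \emph{scalar} is a vertex with no inputs and no outputs.

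A path induces bijections between the vertices, and between the wires, of its two ends. They preserve boxes and the ordered lists of inputs and outputs, and we use them to follow vertices and edges along the path. Whiskering words are omitted from the notation. We need two properties that hold in every Gray-category.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item In a diagram $A;B$, paths that take place in $A$ commute with paths that take place in $B$.
\item Let some diagrams, called \emph{columns}, be placed side by side, and consider the diagrams obtained by interleaving their vertices. Consider paths made of moves within a column and of moves exchanging vertices from different columns, in which the vertex from the left column passes on the left. Two such paths between the same two interleavings have the same value if they induce the same path in each column.
\end{enumerate}
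Property (G1) is the interchange law in a hom-$2$-category. For (G2), recall that composition is a $2$-functor out of an iterated Gray tensor product of hom-$2$-categories. In that tensor product, two parallel $2$-cells are equal if their images in the cartesian product are equal; see \cite[Chapter 3]{Gurski}.

\begin{defn}
An edge $e\colon p\to q$ is \emph{good} if both of the following hold:
\begin{itemize}[leftmargin=*]
\item it is the leftmost output of $p$ or the leftmost input of $q$;
\item it is the rightmost output of $p$ or the rightmost input of $q$.
\end{itemize}
\end{defn}

A good edge is the only edge from $p$ to $q$. If it has length $0$ in a diagram $D$, the outputs of $p$ and the inputs of $q$ together form an interval of wires. We can then replace $p;q$ by a single vertex, whose box is their composite over this interval. This gives a diagram $D/e$ with the same value. A move of $D/e$ that involves the new vertex has the same value as the passage of a vertex across $p$ and $q$, on the same side of both.

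\begin{lem}\label{contract}
Let $e$ be a good edge of a diagram $D$.
\begin{enumerate}[leftmargin=*]
\item There is a path from $D$ to a diagram in which $e$ has length $0$.
\item Given a path from $D$ to $D'$ such that $e$ has length $0$ at both ends, there is a path from $D/e$ to $D'/e$ with the same value, inducing the same bijections on the remaining vertices and wires.
\end{enumerate}
\end{lem}

\begin{proof}
Write $D=D_-;p;S;q;D_+$. The diagram $S$ is an interleaving of a column $L$ to the left of $e$ and a column $R$ to the right of $e$. We construct a path $\gamma_D\colon D\to\rho(D)$ such that $e$ has length $0$ in $\rho(D)$, and such that $\gamma_D$ is empty when $S$ is. For every move $m\colon D\to D'$ we then find a path $\rho(m)\colon\rho(D)\to\rho(D')$ with the following properties.
\begin{itemize}[leftmargin=*]
\item It consists of moves that involve neither $p$ nor $q$, and of passages of a vertex across $p;q$ on one side.
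\item The paths $\gamma_{D'}\circ m$ and $\rho(m)\circ\gamma_D$ have the same value.
\end{itemize}
This proves both statements.

The path $\gamma_D$ will only affect $p;S;q$. So if $m$ takes place in $D_-$ or in $D_+$, we take $\rho(m)=m$ and use (G1). No move exchanges $p$ and $q$, and we are free to replace $m$ by its inverse. There are four kinds of good edges. Up to reflecting diagrams vertically or horizontally, which preserves (G1) and (G2), they fall into two cases.

\emph{Case 1: $e$ is the only output of $p$.} Then $p;S$ is an interleaving of the three columns $L$, $p$ and $R$. Let $\gamma_D$ pass $p$ across $S$, so that $\rho(D)=D_-;S;p;q;D_+$.
\begin{itemize}[leftmargin=*]
\item If $m$ takes place in $S$, let $\rho(m)$ exchange the same two vertices, and use (G2).
\item If $m$ exchanges $p$ with the last vertex of $D_-$, then $\gamma_{D'}$ is $m^{-1}$ followed by $\gamma_D$. We take $\rho(m)$ to be empty.
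\item Suppose that $S=S';r$ and that $m$ exchanges $r$ with $q$. The path $\gamma_{D'}$ passes $p$ across $S'$, and it commutes with $m$ by (G1). The path $\gamma_D$ does the same and then passes $p$ across $r$. We take $\rho(m)$ to be $r;p;q\to p;r;q\to p;q;r$. In both steps $r$ passes on the side of $e$ on which it lies.
\end{itemize}

\emph{Case 2: $e$ is the leftmost output of $p$ and the rightmost input of $q$.} Then $p;S$ is an interleaving of the columns $L$ and $p;R$, while $S;q$ is an interleaving of the columns $L;q$ and $R$. Let $\gamma_D$ first rearrange $S$ as $L;R$, and then pass $p$ across $L$ and $R$ across $q$. Thus $\rho(D)=D_-;L;p;q;R;D_+$. By (G1) and (G2), the value of $\gamma_D$ can be computed along either of the routes
\begin{align}
p;S;q&\to L;p;R;q\to L;p;q;R,\tag{a}\\
p;S;q&\to p;L;q;R\to L;p;q;R.\tag{b}
\end{align}
\begin{itemize}[leftmargin=*]
\item If $m$ takes place in $S$, it is a move in $L$, a move in $R$, or an exchange between the two. Let $\rho(m)$ be the same move in the first two situations, and empty in the third. Apply (G2) to the first step of (a), and (G1) or (G2) to the second.
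\item Suppose that the last vertex $r$ of $D_-$ passes on the left of $p$. The left column of $D'$ is $r;L$, so $\rho(D')=\rho(D)$, and we take $\rho(m)$ to be empty. Use route (a), and apply (G2) to the columns $r;L$ and $p;R$.
\item Suppose that the last vertex $r$ of $D_-$ passes on the right of $p$. The right column of $D'$ is $r;R$. Let $\rho(m)$ pass $r$ on the right of $L$ and then of $p;q$. We use route (b). By (G2), its first step for $D'$ may be taken to be
\[r;S;q\to r;L;q;R\to L;q;r;R.\]
The rearrangement $S;q\to L;q;R$ commutes with $m$ by (G1), so it can be performed first in both of the paths that we are comparing. There remain two paths from $r;p;L;q$ to $L;p;q;r$. They have the same value by (G2), applied to the columns $p;L;q$ and $r$, since in the first column each of them passes $p$ across $L$.
\item The moves that involve $q$ follow from the previous two items by rotating all diagrams through a half turn. This preserves Case 2 and interchanges the routes (a) and (b).\qedhere
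\end{itemize}
\end{proof}

A loop may permute the edges of a diagram, so we contract a whole orbit of edges at once.

\begin{lem}\label{contractloop}
If a diagram $D$ has a good edge, then the value of any loop at $D$ is conjugate to the value of a loop at a diagram with fewer vertices. That diagram is obtained from $D$ by moves and by contractions of good edges.
\end{lem}

\begin{proof}
The loop induces an automorphism $\pi$ of the directed graph of vertices and edges of $D$. Let $O$ be the $\pi$-orbit of a good edge. All edges in $O$ are good, and we claim that no two of them share a vertex.

Define the depth of a vertex as the greatest number of edges in a directed chain ending there. Depth is preserved by $\pi$ and increases strictly along edges. So the source of an edge in $O$ is never the target of an edge in $O$. Also, all edges in $O$ occupy the same position among the outputs of their source, and the same position among the inputs of their target. Two of them with a common source or a common target are therefore equal. This proves the claim.

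Contracting one edge of $O$ thus leaves the others good. Applying Lemma~\ref{contract}(1) and contracting, one edge at a time, we find a path from $D$ to a diagram $D_0$ in which all edges of $O$ have length $0$. Conjugate the loop so that it is based at $D_0$. It permutes $O$, so each edge of $O$ has length $0$ at both of its ends. Applying Lemma~\ref{contract}(2) to these edges in turn gives a path with the same value from $D_0/O$ to $D_0/\pi(O)=D_0/O$.
\end{proof}

\begin{defn}
A \emph{bigon} is a pair of edges from a vertex $p$ to a vertex $q$ that are adjacent outputs of $p$ and adjacent inputs of $q$, and such that every vertex lying between the two edges is a scalar. It is \emph{empty} if there is no such vertex.
\end{defn}

A vertex lying between the two edges cannot be exchanged with $p$ or $q$. Moves therefore preserve bigons, together with the scalars that they contain.

\begin{lem}\label{shortest}
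A diagram that has an edge has a good edge or a bigon.
\end{lem}

\begin{proof}
Let $e\colon p\to q$ be an edge of minimal length, and suppose that it is not good. By symmetry, we may assume that $p$ has an output $f$ immediately to the right of $e$, and that $q$ has an input $g$ immediately to the right of $e$. By minimality, $f$ does not end before $q$ and $g$ does not start after $p$. So $e$, $f$ and $g$ are present at all levels between $p$ and $q$, and their left-to-right order is the same at all these levels. Just after $p$, the wire $g$ is equal to $f$ or lies to its right. Just before $q$, the wire $f$ is equal to $g$ or lies to its right. Hence $f=g$.

Any input or output of a vertex lying between $e$ and $f$ is an edge that starts after $p$ and ends before $q$. It would be shorter than $e$, so every such vertex is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coherence}]
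Call a diagram \emph{framed} if there are two distinct edges from its first vertex to its last vertex, and all other vertices lie between these two edges. Moves preserve this property. So do contractions of good edges, since in a framed diagram no edge from the first vertex to the last is good.

It suffices to treat loops of framed diagrams. Indeed, suppose that the diagrams in a loop go from a word $u$ to a word $v$, both from $x$ to $y$. Whisker each of them by the letters $1_x$ and $1_y$. Then add a first box from $u$ to $1_xu1_y$ and a last box from $1_xv1_y$ to $v$, both with identity $2$-cells. This does not change the value of the loop.

We argue by induction on the number of vertices and then on the number of edges. A framed diagram with two vertices admits no moves. Consider a loop at a framed diagram $D$ with at least three vertices. By Lemma~\ref{shortest}, one of the following cases occurs.

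\emph{Case 1: $D$ has a good edge.} Lemma~\ref{contractloop} reduces the claim to a framed diagram with fewer vertices.

\emph{Case 2: $D$ has a non-empty bigon.} A move that exchanges two scalars with the same box in the same bigon has equal source and target. Its value is a whiskering of some $\sigma_{\alpha,\alpha}^{\pm1}$, and so is an identity. We delete all such moves from the loop.

Fix a total order on the finite set of boxes of scalars in $D$. For each diagram $D'$ in the loop, define $T(D')$ by modifying every bigon as follows. Order the scalars in the bigon by their boxes, and order scalars with equal boxes by their order of occurrence in $D'$. To the initial vertex of the bigon add one output for each of these scalars. The new outputs are labelled by the identity $1$-cell, and are placed between the two edges of the bigon, from left to right in the order just chosen. Let each new wire end at its scalar, as the only input of that vertex. The diagram $T(D')$ is framed, depends only on $D'$, and has the same value as $D'$.

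Every remaining move $D'\to D''$ preserves the chosen orders. If it does not exchange two scalars in the same bigon, it induces a move $T(D')\to T(D'')$ with the same value. If it exchanges scalars $\alpha$ and $\beta$ in the same bigon, there is still a move $T(D')\to T(D'')$ exchanging them, but the new wires may force them to pass on the other side of each other. The two possible values are the same whiskering of $\sigma_{\alpha,\beta}$ and of $\sigma_{\beta,\alpha}^{-1}$, and these agree because $\cG$ is unbraided.

We obtain a loop at $T(D)$ with the same value. This diagram has as many vertices as $D$, and each new wire is a good edge. Lemma~\ref{contractloop} again reduces the claim to a framed diagram with fewer vertices.

\emph{Case 3: $D$ has a bigon, and all its bigons are empty.} In every diagram of the loop, consider the maximal families of parallel edges in which consecutive edges form bigons. Replace each family by a single edge, labelled by the composite $1$-cell. No vertex lies between two edges of a family, so every move induces a move of the new diagrams with the same value. The two framing edges are not merged with each other, because $D$ has a vertex between them. We obtain a loop of framed diagrams with the same value, the same number of vertices and fewer edges.

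In each case the induction hypothesis shows that the value of the loop is an identity.
\end{proof}

\begin{thebibliography}{LMG+24}

\bibitem[BK11]{BK}
Clark Barwick and Daniel M. Kan, \emph{Partial model categories and their simplicial nerves}, arXiv:1102.2512 (2011).

\bibitem[Cam20]{Campbell}
Alexander Campbell, \emph{A homotopy coherent cellular nerve for bicategories}, Adv. Math. \textbf{368} (2020).

\bibitem[Del73]{Deligne}
Pierre Deligne, \emph{La formule de dualit\'e globale}, SGA 4, Expos\'e XVIII, Lecture Notes in Math., vol.~305, Springer, 1973.

\bibitem[DK80]{DK}
William G. Dwyer and Daniel M. Kan, \emph{Function complexes in homotopical algebra}, Topology \textbf{19} (1980), 427--440.

\bibitem[DV22]{DV}
Antonin Delpeuch and Jamie Vicary, \emph{Normalization for planar string diagrams and a quadratic equivalence algorithm}, Log. Methods Comput. Sci. \textbf{18} (2022).

\bibitem[FM21]{FM}
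Simon Forest and Samuel Mimram, \emph{Rewriting in Gray categories with applications to coherence}, arXiv:2109.05369 (2021).

\bibitem[GPS95]{GPS}
Robert Gordon, A. John Power, and Ross Street, \emph{Coherence for tricategories}, Mem. Amer. Math. Soc. \textbf{117} (1995), no.~558.

\bibitem[Gue21]{Guetta}
L\'eonard Guetta, \emph{Homology of strict $\omega$-categories}, Ph.D. thesis, Universit\'e de Paris, 2021.

\bibitem[Gur13]{Gurski}
Nick Gurski, \emph{Coherence in three-dimensional category theory}, Cambridge Tracts in Mathematics, vol.~201, Cambridge University Press, 2013.

\bibitem[Hau15]{HaugsengRect}
Rune Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. \textbf{15} (2015), 1931--1982.

\bibitem[Hau18]{HaugsengTheta}
Rune Haugseng, \emph{On the equivalence between $\Theta_n$-spaces and iterated Segal spaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1401--1415.

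\bibitem[HL23]{HL}
Simon Henry and F\'elix Loubaton, \emph{An inductive model structure for strict $\infty$-categories}, arXiv:2301.11424 (2023).

\bibitem[Lac02]{Lack2cat}
Stephen Lack, \emph{A Quillen model structure for $2$-categories}, K-Theory \textbf{26} (2002), 171--205.

\bibitem[Lac04]{LackBicat}
Stephen Lack, \emph{A Quillen model structure for bicategories}, K-Theory \textbf{33} (2004), 185--197.

\bibitem[Lac11]{LackGray}
Stephen Lack, \emph{A Quillen model structure for Gray-categories}, J. K-Theory \textbf{8} (2011), 183--221.

\bibitem[LMG+24]{LMGRSW}
Yu Leon Liu, Aaron Mazel-Gee, David Reutter, Catharina Stroppel, and Paul Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956 (2024).

\bibitem[LMW10]{LMW}
Yves Lafont, Fran\c{c}ois M\'etayer, and Krzysztof Worytkiewicz, \emph{A folk model structure on omega-cat}, Adv. Math. \textbf{224} (2010), 1183--1231.

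\bibitem[Lou21]{LoubatonKan}
F\'elix Loubaton, \emph{Conditions de Kan sur les nerfs des $\omega$-cat\'egories}, arXiv:2102.04281 (2021).

\bibitem[Lou22]{LoubatonModel}
F\'elix Loubaton, \emph{The complicial model of $(\infty,\omega)$-categories}, arXiv:2207.08504 (2022).

\bibitem[Lou23]{LoubatonThesis}
F\'elix Loubaton, \emph{Theory and models of $(\infty,\omega)$-categories}, arXiv:2307.11931 (2023).

\bibitem[OR19]{ORnerves}
Viktoriya Ozornova and Martina Rovelli, \emph{Nerves of $2$-categories and $2$-categorification of $(\infty,2)$-categories}, arXiv:1902.05524, version of February 2019.

\bibitem[OR20]{ORmodel}
Viktoriya Ozornova and Martina Rovelli, \emph{Model structures for $(\infty,n)$-categories on (pre)stratified simplicial sets and prestratified simplicial spaces}, Algebr. Geom. Topol. \textbf{20} (2020), 1543--1600.

\bibitem[OR22]{ORglobular}
Viktoriya Ozornova and Martina Rovelli, \emph{A Quillen adjunction between globular and complicial approaches to $(\infty,n)$-categories}, arXiv:2206.02689 (2022).

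\bibitem[Sim98]{Simpson}
Carlos Simpson, \emph{Homotopy types of strict $3$-groupoids}, arXiv:math/9810059 (1998).

\bibitem[Str87]{Street}
Ross Street, \emph{The algebra of oriented simplexes}, J. Pure Appl. Algebra \textbf{49} (1987), 283--335.

\end{thebibliography}

\end{document}
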